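# On the Strict Monotone Hirsch Conjecture in Dimension Eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziegler's strict monotone Hirsch conjecture states that the source and the sink of a linearly oriented $d$-polytope with $n$ facets are joined by a monotone path with at most $n-d$ edges. The counterexamples in the literature are inherited from counterexamples to the bounded Hirsch conjecture, the smallest of which has dimension $19$ and $38$ facets. We construct a counterexample of dimension $8$ with $18$ facets. We also show that the strict monotone $d$-step conjecture, which is known to hold for $d\le 5$, fails for every $d\ge 10$.

Both results follow from a general construction that turns polytopes meeting the Hirsch bound into polytopes exceeding it along monotone paths. We order the layers of an iterated wedge by an objective function and blend such wedges from sink to source. The $8$-dimensional example needs only the Klee–Walkup polytope as input, and the proof involves no computation.

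## 1 Introduction

The Simplex method follows edges of a polyhedron along which an objective function improves. The Hirsch conjecture, which proposed the bound $n-d$ for the diameter of a $d$-dimensional polyhedron with $n$ facets, therefore has several natural monotone variants. Klee and Walkup [9] disproved the conjecture for unbounded polyhedra. Todd [13] then found a $4$-polytope with $8$ facets in which one vertex needs $5$ improving steps to reach the optimum.

The starting vertex in Todd's example is not the worst vertex for the objective function. Ziegler [14, Chapter 3] conjectured that the bound $n-d$ is restored if the path starts at the worst vertex. This statement implies the bounded Hirsch conjecture, so it fails in high dimension by the work of Santos [11]. We show that it already fails for much smaller polytopes, and for a more elementary reason. Section 1.1 fixes notation and recalls what is known, and Section 1.2 states our results.

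### 1.1 Monotone Paths and the Strict Monotone Hirsch Conjecture

Our notation is that of [2, 6].

**Definition 1 (Monotone Paths).** An *oriented polytope* is a polytope $P$ together with a linear function $c$ that is not constant on any edge. Its *source* and *sink* are the vertices that minimize and maximize $c$. A path in the graph of $P$ is *monotone* if $c$ increases along each of its edges. The *length* of a path is its number of edges.

**Definition 2 (Strict Monotone Diameter).** The *strict monotone diameter* of an oriented polytope is the length of a shortest monotone path from its source to its sink. Its maximum over all oriented $d$-polytopes with $n$ facets is denoted by $\Delta_{sm}(d,n)$.

The *strict monotone Hirsch conjecture* asserts that $\Delta_{sm}(d,n)\le n-d$. The case $n=2d$ is the *strict monotone $d$-step conjecture*.

The bound holds for $d\le 3$ by a theorem of Klee [8]. Holt and Klee [6] proved $\Delta_{sm}(4,8)=4$. Gallagher and Morris [2] obtained $\Delta_{sm}(4,9)=\Delta_{sm}(5,10)=5$ by a computer search.

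In the other direction, any two vertices of a polytope become its source and sink after a suitable projective transformation. Every counterexample to the bounded Hirsch conjecture is thus a strict monotone counterexample as well. This gives violations for $(d,n)=(43,86)$ [11], $(20,40)$ [10], and $(19,38)$ [12]. To our knowledge, the last is the smallest in the literature, in terms of both $d$ and $n-d$. Gallagher and Morris point out that there is a largest $d$ with $\Delta_{sm}(d,2d)=d$, and they expect it to be fairly small. The results above place it between $5$ and $18$.

### 1.2 Contributions

Our first result settles the conjecture in dimension $8$.

**Theorem.** *There is an oriented simple $8$-polytope with $18$ facets whose strict monotone diameter is at least $11$. More generally, $\Delta_{sm}(d,d+10)\ge 11$ for all $d\ge 8$.*

Our second result lowers the upper bound on the threshold of Gallagher and Morris from $18$ to $9$.

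**Theorem.** *For all $d\ge 5$ we have $\Delta_{sm}(d,2d)\ge d+\lfloor d/5\rfloor-1$. In particular, the strict monotone $d$-step conjecture is false for every $d\ge 10$.*

We also show that, for $d\ge 11$, the bound $n-d$ fails for every $n\ge d+10$. All of these statements are derived in Section 3 from a single inequality, Theorem 1.

The polytopes we use are built by classical operations. Wedging goes back to Klee and Walkup [9], and blending at a vertex to Barnette [1]. Holt and Klee [5] and Fritzsche and Holt [3] combined the two to construct polytopes that meet the Hirsch bound. They match "fast" edges, which lie on shortest paths, with "slow" edges created by wedging. Our $8$-polytope is a blend of this kind. The idea of using the objective function to keep a path away from a facet is due to Todd [13].

What we add is the orientation. In Section 2 we show that the layers of an iterated wedge can be placed at prescribed objective values. A monotone path can then be forced to pay for a slow edge twice, once on entering the layers and once on leaving them. In the undirected setting it pays only once.

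The argument does not give a counterexample to the undirected Hirsch conjecture, and it leaves a few small cases of the monotone problem undecided.

**Open Question 1.** *Does the strict monotone Hirsch conjecture hold in dimensions $4\le d\le 7$? Does the strict monotone $d$-step conjecture hold for $6\le d\le 9$?*

## 2 Two Operations on Oriented Polytopes

We need to keep track of the edges through which a monotone path leaves the source and reaches the sink. Throughout, $d\ge 2$ and $[d]=\{1,\dots,d\}$.

**Definition 3 (Blocks).** A *$d$-block* is an oriented simple $d$-polytope whose source and sink are not adjacent, together with two labelings by $[d]$: one of the edges at the source, called *entries*, and one of the edges at the sink, called *exits*. The *size* of a block is its number of facets minus $d$.

A *passage from $i$ to $j$* is a monotone path from the source to the sink that begins with entry $i$ and ends with exit $j$. Its *cost* is its number of inner vertices, that is, its length minus one.

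A block violates the strict monotone Hirsch conjecture exactly when the cost of every passage is at least the size of the block. In Section 2.1 we show that blocks can be joined so that sizes and costs add up. In Section 2.2 we construct the blocks to be joined.

### 2.1 Blending a Sink with a Source

The following is the usual blend of two simple polytopes. We include a proof because we need it to preserve both orientations for an arbitrary matching of the edges.

**Lemma 1.** *For any two $d$-blocks $P$ and $P'$, there is a $d$-block $P\#P'$ whose directed graph arises as follows: delete the sink of $P$ and the source of $P'$, and, for each $i\in[d]$, merge exit $i$ of $P$ and entry $i$ of $P'$ into one edge directed from $P$ to $P'$. The size of $P\#P'$ is the sum of the sizes of $P$ and $P'$.*

*Proof.* Write $|x|=x_1+\dots+x_d$. Choose affine coordinates for $P$ in which the sink is the origin, the facets through it are given by $x_i\ge 0$, and exit $i$ lies on the $i$-th axis. The objective function decreases along each axis. After rescaling the coordinates, we may assume that it equals $-|x|$.

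In the same way, write
$$P'=\{y\in\mathbb R^d: y\ge 0,\ a_j^\top y\le 1 \text{ for } j=1,\dots,r\},$$
where the source is the origin, entry $i$ lies on the $i$-th axis, and the objective function is $|y|$. Here $r$ is the size of $P'$.

Choose $M>0$ larger than all entries of all $a_j$, and so large that $M|y|>1$ for every nonzero vertex $y$ of $P'$. For $\varepsilon>0$, the projective map
$$\tau(y)=\frac{\varepsilon y}{M|y|-1}$$
is a bijection from $\{y\ge 0: M|y|>1\}$ to $\{x\ge 0: M|x|>\varepsilon\}$, with inverse $x\mapsto x/(M|x|-\varepsilon)$. It turns $a_j^\top y\le 1$ into $b_j^\top x\ge\varepsilon$, where $b_j=M\mathbf 1-a_j$. Set
$$R=\{x\ge 0: b_j^\top x\ge\varepsilon\text{ for } j=1,\dots,r\}.$$

Every $x\in R$ satisfies $M|x|>\varepsilon$. Otherwise $a_j^\top x\le 0$ for all $j$, so $x=0$ because $P'$ is bounded, whereas $0\notin R$. Hence $R=\tau(P'\cap\{M|y|>1\})$.

The vertices of $R$ are therefore the images of the nonzero vertices of $P'$, and its bounded edges are the images of the edges between them. Entry $i$ becomes an unbounded edge on the $i$-th axis. Since $|\tau(y)|$ is a strictly decreasing function of $|y|$, the function $-|x|$ induces the orientation of $P'$ on $R$.

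Let $\mu>0$ be the smallest entry of the vectors $b_j$. Choose $\delta>0$ such that all facet inequalities of $P$ that are not tight at the origin hold strictly on $\{x\ge 0:|x|\le\delta\}$. Take $\varepsilon<\mu\delta$ and define $P\#P'=P\cap R$, with objective function $-|x|$.

This polytope agrees with $R$ on $\{|x|\le\delta\}$ and with $P$ on $\{|x|>\varepsilon/\mu\}$. Every vertex of $R$ satisfies $|x|\le\varepsilon/\mu$, and every nonzero vertex of $P$ satisfies $|x|>\delta$. Between these two levels, the polytope agrees with the nonnegative orthant, whose edges lie on the $d$ axes. Thus $P\#P'$ is simple, has the stated directed graph, and has $r$ more facets than $P$. We label its entries as in $P$ and its exits as in $P'$. ∎

Consequently, a passage in $P\#P'$ consists of a passage in $P$ that ends with some exit $j$ and a passage in $P'$ that begins with entry $j$. Its cost is the sum of their costs.

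### 2.2 Wedges with Ordered Layers

Let $Q\subseteq\mathbb R^k$ be a simple $k$-polytope with $m$ facets. Let $F$ be a facet of $Q$, defined by an affine inequality $w(x)\ge 0$. For a finite index set $J$, the *iterated wedge* of $Q$ over $F$ is
$$W=\Big\{(x,t)\in\mathbb R^k\times\mathbb R^J:\ x\in Q,\ t\ge 0,\ \sum_{i\in J}t_i\le w(x)\Big\}.$$

For a vertex $x$ of $Q$, put $x^0=(x,0)$. These points form the *base*. For a vertex $x\notin F$ and $i\in J$, put $x^i=(x,w(x)e_i)$. For fixed $i$, these points form *layer $i$*.

**Lemma 2.** *The polytope $W$ is simple, has dimension $k+|J|$, and has $m+|J|$ facets. Its vertices are the points of the base and of the layers. The projection $(x,t)\mapsto x$ sends adjacent vertices of $W$ to equal or adjacent vertices of $Q$.*

*Proof.* Let $r=|J|$. The polytope $W$ is the convex hull of the images of $Q$ under the affine maps $x\mapsto(x,0)$ and $x\mapsto(x,w(x)e_i)$. Hence all its vertices are among the listed points. Conversely, the fiber over a vertex $x$ of $Q$ is a face of $W$. It is the point $x^0$ if $x\in F$, and otherwise a simplex with vertices $x^0$ and $x^i$ for $i\in J$.

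Call the $m-1$ facet inequalities of $Q$ other than $w\ge 0$ *old*. Call the $r+1$ inequalities $t_i\ge 0$ and $\sum_i t_i\le w(x)$ *new*. Together they describe $W$. At a vertex over $x\notin F$, exactly $k$ old and $r$ new inequalities are tight. At a vertex over $x\in F$, exactly $k-1$ old and all $r+1$ new inequalities are tight. So $W$ is simple. Each of the $m+r$ inequalities is tight at some vertex and therefore defines a facet.

Two adjacent vertices of $W$ share $k+r-1$ facets. If one of them does not lie over $F$, at least $k-1$ of these facets are old. If both lie over $F$, their projections share $k-2$ old facets and also $F$. In either case the projections share at least $k-1$ facets of $Q$, so they are equal or adjacent. ∎

We now choose an objective function that places some layers before the base and the remaining ones after it.

**Lemma 3.** *Let $Q$ be a simple $k$-polytope with $m>2k$ facets and two vertices $u,v$ at distance at least $D\ge 2$. Let $I\subseteq[d]$ be a set of $k$ consecutive integers. Then there is a $d$-block of size $m-k$ in which every passage, say from $i$ to $j$, satisfies at least one of the following:*

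*(i) $i\le j$, and the cost is at least $D+1$;*

*(ii) $i\le\max I$ and $j\ge\min I$, and the cost is at least $D-1$.*

*Proof.* The vertices $u$ and $v$ together lie on at most $2k$ facets, so some facet $F$ contains neither. Let $W$ be the iterated wedge over $F$ with $J=[d]\setminus I$. By Lemma 2, it is a simple $d$-polytope with $d+m-k$ facets.

Choose affine functions $p,q\ge 0$ on $Q$ such that $p$ vanishes only at $u$ and $q$ vanishes only at $v$. There is a $\delta\in(0,\frac12)$ with $p/(p+q)\in[\delta,1-\delta]$ at all other vertices of $Q$. Choose numbers $\gamma_i$ for $i\in J$, strictly increasing in $i$, such that
$$\gamma_i\in(0,\delta)\ \text{ if } i<\min I,\qquad \gamma_i\in(1-\delta,1)\ \text{ if } i>\max I.$$
For $L>0$, define a function on $W$ by
$$\varphi(x,t)=\frac{p(x)+L\sum_{i\in J}\gamma_it_i}{p(x)+q(x)+L\sum_{i\in J}t_i}.$$

Let $B$ be the base without $u^0$ and $v^0$. For every $L$ we have $\varphi(u^0)=0$, $\varphi(v^0)=1$, and $\varphi(B)\subseteq[\delta,1-\delta]$. A vertex $x^i$ in layer $i$ has $w(x)>0$, so $\varphi(x^i)\to\gamma_i$ as $L\to\infty$. For large $L$, the function $\varphi$ therefore strictly separates the following groups of vertices, in this order:
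$$u^0,\quad \text{layer }1,\ \dots,\ \text{layer }(\min I-1),\quad B,\quad \text{layer }(\max I+1),\ \dots,\ \text{layer }d,\quad v^0.\tag{$*$}$$

The denominator $s$ of $\varphi$ is affine and positive on $W$. Thus $z\mapsto(z,1)/s(z)$ maps $W$ to a projectively equivalent polytope on which $\varphi$ is linear. A small perturbation of this linear function makes it nonconstant on every edge and preserves $(*)$. We obtain an oriented polytope with source $u^0$ and sink $v^0$. These are not adjacent, by Lemma 2 and because $D\ge 2$.

The source has $k$ edges into $B$ and one edge to each $u^i$ with $i\in J$. Label the former by the elements of $I$ in any order, and label the edge to $u^i$ by $i$. Label the edges at the sink in the same way. Now consider a passage from $i$ to $j$.

Suppose first that it avoids $B$. Then its first inner vertex is $u^i$ and its last inner vertex is $v^j$, and $(*)$ gives $i\le j$. By Lemma 2, the subpath from $u^i$ to $v^j$ projects to a walk from $u$ to $v$ in $Q$, possibly with pauses. This subpath has at least $D$ edges and hence at least $D+1$ vertices. So (i) holds.

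Suppose now that the passage meets $B$. By $(*)$, its first inner vertex lies in $B$ or in a layer before $B$, so $i\le\max I$. Its last inner vertex lies in $B$ or in a layer after $B$, so $j\ge\min I$. The whole passage projects to a walk from $u$ to $v$, so its length is at least $D$. So (ii) holds. ∎

## 3 Strict Monotone Hirsch Counterexamples

We blend several of the blocks from Lemma 3 in such a way that no monotone path can take the cheaper alternative (ii) twice. Section 3.1 proves the resulting bound, and Section 3.2 applies it to known polytopes.

### 3.1 A General Lower Bound

**Theorem 1.** *For $s=1,\dots,N$, let $Q_s$ be a simple $k_s$-polytope with $m_s>2k_s$ facets and diameter at least $D_s\ge 2$. Let $d\ge k_1+\dots+k_N$. Then there is a $d$-block of size $\sum_s(m_s-k_s)$ whose strict monotone diameter is at least*
$$D_1+\dots+D_N+N-1.$$

*Proof.* Choose disjoint intervals $I_1,\dots,I_N\subseteq[d]$ with $|I_s|=k_s$ in decreasing order, so that
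$$\min I_s>\max I_{s'}\qquad\text{whenever } s<s'.$$
Let $P_s$ be the block that Lemma 3 provides for $Q_s$ and $I_s$. By Lemma 1, the block $P=P_1\#\cdots\#P_N$ has the stated size.

A passage in $P$ determines labels $i_0,\dots,i_N$ and, for each $s$, a passage from $i_{s-1}$ to $i_s$ in $P_s$. We claim that at most one of these $N$ passages satisfies (ii).

Suppose that the passage in $P_s$ does, and that $s<N$. Then $i_s\ge\min I_s>\max I_{s+1}$, so the passage in $P_{s+1}$ cannot satisfy (ii). It therefore satisfies (i), which gives $i_{s+1}\ge i_s\ge\min I_s$. By induction, all later labels are at least $\min I_s$, and no later passage satisfies (ii). This proves the claim.

Hence the passage in $P_s$ costs at least $D_s+1$ for all $s$ but at most one, and the exceptional passage costs at least $D_s-1$. The total cost is at least $\sum_s(D_s+1)-2$. The length of a passage exceeds its cost by one, and the bound follows. ∎

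If every $Q_s$ meets the Hirsch bound, so that $D_s=m_s-k_s$, then $P$ exceeds the conjectured bound by at least $N-1$.

### 3.2 The 8-Dimensional Counterexample and the $d$-Step Conjecture

We use the following known polytopes. The survey [7] discusses both statements and gives small coordinates for the first.

**Proposition 1.**

*(a) (Klee and Walkup [9]) There is a simple $4$-polytope $K$ with $9$ facets and diameter $5$.*

*(b) (Holt [4]) For every $m\ge 15$, there is a simple $7$-polytope with $m$ facets and diameter at least $m-7$.*

Part (b) is needed only for Corollary 3.

**Corollary 1.** *For every $d\ge 8$ and every integer $r\ge 1$, there is an oriented simple $d$-polytope with $d+10r$ facets and strict monotone diameter at least $10r+1$. In particular, $\Delta_{sm}(8,18)\ge 11$.*

*Proof.* Apply Theorem 1 with $N=2$ and $Q_1=Q_2=K$. This gives a $d$-block of size $10$ in which every passage has length at least $11$, and thus cost at least $10$. By Lemma 1, a blend of $r$ copies has size $10r$, and each of its passages costs at least $10r$. ∎

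For $d=8$ and $r=1$, the example is a blend of two fourfold wedges of $K$, each with $13$ facets. All layers of the first wedge precede its base, and all layers of the second wedge follow its base. Of the eight connecting edges, four lead from the layers of the first wedge to the base of the second. A monotone path from source to sink through one of them has at least $6+4$ inner vertices. The other four lead from the base of the first wedge to the layers of the second, and a path through one of these has at least $4+6$ inner vertices.

For the remaining results we also use prisms. Orient $P\times[0,1]$ by $c(x)+t$. A monotone path from source to sink uses an edge in direction $t$, and its other edges project to a monotone path from source to sink in $P$. Therefore
$$\Delta_{sm}(d+1,n+2)\ge\Delta_{sm}(d,n)+1.\tag{$**$}$$

**Corollary 2.** *For all $d\ge 5$ we have $\Delta_{sm}(d,2d)\ge d+\lfloor d/5\rfloor-1$.*

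*Proof.* Write $d=5N+j$ with $0\le j\le 4$. Theorem 1, applied to $N$ copies of $K$ in dimension $5N\ge 4N$, gives $\Delta_{sm}(5N,10N)\ge 6N-1$. Applying $(**)$ a total of $j$ times yields $\Delta_{sm}(d,2d)\ge 6N-1+j=d+N-1$. ∎

**Corollary 3.** *If $d\ge 11$ and $n\ge d+10$, then $\Delta_{sm}(d,n)>n-d$.*

*Proof.* If $n-d=10+j$ with $j\in\{0,1,2\}$, apply Corollary 1 in dimension $d-j\ge 8$ with $r=1$, and then apply $(**)$ a total of $j$ times.

If $n-d\ge 13$, apply Theorem 1 to $K$ and to the polytope from Proposition 1(b) with $m=n-d+2\ge 15$ facets. This is possible because $d\ge 4+7$. The resulting block has size $5+(m-7)=n-d$ and strict monotone diameter at least $n-d+1$. ∎

## References

1. Barnette, D.: A simple 4-dimensional nonfacet. Israel J. Math. 7, 16–20 (1969)
2. Gallagher, J.M., Morris, W.D., Jr.: A proof of the strict monotone 5-step conjecture. arXiv:1806.03403 (2018)
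3. Fritzsche, K., Holt, F.B.: More polytopes meeting the conjectured Hirsch bound. Discrete Math. 205, 77–84 (1999)
4. Holt, F.B.: Blending simple polytopes at faces. Discrete Math. 285, 141–150 (2004)
5. Holt, F.B., Klee, V.: Many polytopes meeting the conjectured Hirsch bound. Discrete Comput. Geom. 20, 1–17 (1998)
6. Holt, F.B., Klee, V.: A proof of the strict monotone 4-step conjecture. Contemp. Math. 223, 201–216 (1999)
7. Kim, E.D., Santos, F.: An update on the Hirsch conjecture. Jahresber. Dtsch. Math.-Ver. 112, 73–98 (2010)
8. Klee, V.: Paths on polyhedra I. J. Soc. Indust. Appl. Math. 13, 946–956 (1965)
9. Klee, V., Walkup, D.W.: The $d$-step conjecture for polyhedra of dimension $d<6$. Acta Math. 117, 53–78 (1967)
10. Matschke, B., Santos, F., Weibel, C.: The width of five-dimensional prismatoids. Proc. Lond. Math. Soc. 110, 647–672 (2015)
11. Santos, F.: A counterexample to the Hirsch conjecture. Ann. of Math. 176, 383–412 (2012)
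12. Swirszcz, G., Wagner, A.Z., Williamson, G., et al.: Advancing geometry with AI: multi-agent generation of polytopes. Preprint (2025)
13. Todd, M.J.: The monotonic bounded Hirsch conjecture is false for dimension at least 4. Math. Oper. Res. 5, 599–601 (1980)
14. Ziegler, G.M.: Lectures on Polytopes. Graduate Texts in Mathematics 152. Springer (1995)
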